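\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\xx}{\langle x\rangle}
\newcommand{\NL}{\mathrm{NL}}
\newcommand{\Bm}{\dot B^{-\frac12}_{2,\infty}}
\newcommand{\Bp}{\dot B^{\frac12}_{2,\infty}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[A short proof of dispersive decay for KdV]{A short proof of dispersive decay on the quartic time scale for the KdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ifrim, Koch and Tataru showed that solutions of the Korteweg--de Vries (KdV) equation with localized data of size $\epsilon$ decay like Airy waves up to times of order $\epsilon^{-3}$. We give a short proof of their theorem, under a weaker hypothesis on the data. The proof consists of one local energy identity, a duality argument, and the study of an ordinary differential equation at fixed time.
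\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This article concerns real valued solutions of the Korteweg--de Vries equation on the line,
\begin{equation}\label{kdv}
\left\{
\begin{aligned}
& u_t+u_{xxx}-6uu_x=0,\\
& u(0)=u_0 .
\end{aligned}
\right.
\end{equation}
A small localized solution first spreads as a linear wave does, and may later form solitons or dispersive shocks. Ifrim, Koch and Tataru \cite{IKT} proved that for data of size $\epsilon$ the linear rates of decay persist up to the \emph{quartic} time scale $\epsilon^{-3}$. Our purpose is to give an elementary proof of this fact.

\subsection{The linear KdV flow}
For $t>0$ put
\[
\xx:=(x^2+t^{\frac23})^{\frac12}.
\]
The fundamental solution $t^{-\frac13}\operatorname{Ai}(x/(3t)^{\frac13})$ of $u_t+u_{xxx}=0$, written here up to a constant factor, is bounded by $Ct^{-\frac14}\xx^{-\frac14}$, and its derivative by $Ct^{-\frac34}\xx^{\frac14}$. It oscillates in the \emph{hyperbolic region} $x\lesssim -t^{\frac13}$, has size $t^{-\frac13}$ in the \emph{self-similar region} $|x|\lesssim t^{\frac13}$, and is much smaller far into the \emph{elliptic region} $x\gtrsim t^{\frac13}$. For general localized data, decay can be read off from $L^2$ type bounds on $u$ and $Lu$, where the operator $L=x-3t\partial_x^2$ commutes with the linear equation.

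\subsection{The nonlinear problem}
Equation \eqref{kdv} is invariant under the scaling
\begin{equation}\label{scaling}
u(t,x)\mapsto \sigma^2u(\sigma^3t,\sigma x),\qquad \sigma>0 .
\end{equation}
The generator of this symmetry leads to the nonlinear substitute for $Lu$ used in \cite{IKT},
\begin{equation}\label{LNL}
L^{\NL}u:=xu-3tu_{xx}+9tu^2 .
\end{equation}
The scaling generator was used earlier to prove decay for the generalized and modified KdV equations, by Hayashi and Naumkin \cite{HN1,HN2} and by Harrop-Griffiths \cite{HG}. Results in the spirit of \cite{IKT} are due to Ifrim and Tataru \cite{IT} for the Benjamin--Ono equation, and to Lee \cite{Lee1,Lee2} for higher order equations of KdV type. For the behavior at later times, studied by inverse scattering, see \cite{Schuur,DVZ}.

The data below may be as rough as a Dirac mass, so we must say what a solution is. We use the following two facts, and only qualitatively.
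\begin{itemize}
\item Real data in the Schwartz class $\cS$ generate unique global solutions $u\in C^\infty(\R;\cS)$; see \cite{Kato} and the references in the introduction of \cite{KV}.
\item The solution map extends uniquely from $\cS$ to a continuous map $\R\times H^{-1}\to H^{-1}$; this is \cite[Theorem 1.1]{KV}.
\end{itemize}
The second fact serves only to identify the solution with rough data as a limit of Schwartz solutions.

\subsection{The main result}

\begin{theorem}\label{t:main}
There is a universal constant $c>0$ with the following property. Let $\epsilon>0$, and let the real initial data $u_0$ satisfy
\begin{equation}\label{small}
\|u_0\|_{\Bm}+\|xu_0\|_{\Bp}\le\epsilon .
\end{equation}
Then for $0<t\le c\epsilon^{-3}$ the solution $u(t)$ of \eqref{kdv} is of class $C^1$, and for all $x\in\R$
\begin{equation}\label{decay}
|u(t,x)|\lesssim \epsilon t^{-\frac14}\xx^{-\frac14},\qquad
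|u_x(t,x)|\lesssim \epsilon t^{-\frac34}\xx^{\frac14}.
\end{equation}
For $x\ge0$ one has in addition
\begin{equation}\label{decay-e}
\xx|u(t,x)|\lesssim\epsilon\bigl(1+\ln(t^{-\frac13}\xx)\bigr),\qquad
t^{\frac12}\xx^{\frac12}|u_x(t,x)|\lesssim\epsilon .
\end{equation}
The implicit constants are universal.
\end{theorem}

Negative times are covered by the symmetry $(t,x)\mapsto(-t,-x)$. The theorem contains the main theorem of \cite{IKT}. Indeed, the hypothesis there is \eqref{small} with the larger norm $\|xu_0\|_{\dot H^{1/2}}$ in place of $\|xu_0\|_{\Bp}$, and in the elliptic region $\ln(t^{-\frac13}\xx)\gtrsim1$. The bound for $u_x$ in \eqref{decay-e} is better than the one stated in \cite{IKT} by a logarithm. The time scale cannot be improved: the soliton $-2\kappa^2\operatorname{sech}^2(\kappa(x-4\kappa^2t))$ satisfies \eqref{small} with $\epsilon\approx\kappa$, and violates \eqref{decay} when $t\gg\kappa^{-3}$.

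The only earlier proof we know is that of \cite{IKT}, which has four parts. The Besov norm of $u$ is controlled by the $H^{-1}$ conservation law of \cite{KT,KVZ}, which comes from complete integrability. The linearized equation is estimated in $\dot H^{-\frac12}$ by a frequency truncated normal form. Next $L^{\NL}u$ is estimated in $\dot H^{\frac12}$. Its equation has the source term $3u^2$, whose treatment takes a second normal form, refined pointwise bounds for the positive and negative frequency parts of $u$, and a microlocal parametrix. Finally, a nonlinear Klainerman--Sobolev inequality gives the pointwise bounds.

Three observations remove most of this work.
\begin{enumerate}
\item It is enough to bound $L^{\NL}u$ in $\Bp$. Now $\partial_xL^{\NL}u$ is the difference of the scaling derivative of $u$ and $u$ itself, and each of these solves a \emph{homogeneous} linear equation with data in $\Bm$. So no source term appears, and no conservation law is needed.
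\item The adjoints of both linear equations have an explicit local $H^1$ energy, whose growth is controlled by $\|u\|_{L^\infty}$. By duality this single estimate gives the $\Bm$ bounds.
\item At fixed time, one resolvent identity gives both the bounds in the elliptic region and all the local $L^2$ bounds needed elsewhere.
\end{enumerate}

Several ideas are taken from \cite{IKT}: the function \eqref{LNL}, the scheme of a bootstrap closed by a fixed time inequality, and the energy for the ordinary differential equation in the hyperbolic region (part E of Section~\ref{s:KS}). The introduction of \cite{IKT} also remarks that, by duality, bounds for the linearized flow in any $\dot H^s$ imply bounds in $\dot H^{-\frac12}$. Section~\ref{s:lin} is a variant of that remark for inhomogeneous spaces and real interpolation. The addition of a cubic term to a quadratic energy is the modified energy method, as in \cite{HITW}. No result of these papers is used in the proof.

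In Section~\ref{s:nonlin} we derive Theorem~\ref{t:main} from three propositions. These are proved in Sections~\ref{s:energy}, \ref{s:lin} and~\ref{s:KS}.

\subsection{A few notations and definitions}
The Fourier transform is unitary. For $\lambda>0$, let $P_\lambda$ be the sharp Fourier projection onto $\{\lambda\le|\xi|<2\lambda\}$. Sums over $\lambda$ run over $2^\Z$. We set
\[
\|g\|_{\dot B^s_{2,\infty}}:=\sup_{\lambda>0}\lambda^s\|P_\lambda g\|_{L^2},
\qquad B:=\Bm .
\]
This is equivalent to the usual definition by smooth projections. As usual, an element of $B$ is the sum of its dyadic pieces, so its Fourier transform is a function. The seminorm $\|xu_0\|_{\Bp}$ involves only the derivative of $\hat u_0$ on $\R\setminus\{0\}$. From the definition and the Cauchy--Schwarz inequality,
\begin{equation}\label{B-facts}
\|g\|_{H^{-1}}\lesssim\|g\|_B\lesssim\|g\|_{L^1},\qquad
\int_{\lambda\le|\xi|<2\lambda}|\hat g|\,d\xi\lesssim\lambda\|g\|_B .
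\end{equation}
The scaling \eqref{scaling} multiplies both terms in \eqref{small} by $\sigma$. We write $H^\infty=\bigcap_mH^m$. All functions of $x$ are real valued, and all implicit constants are universal.

\section{The nonlinear quartic result}\label{s:nonlin}

By scaling it will suffice to work on the time interval $[0,1]$. In steps I--III below, $u$ is a Schwartz solution of \eqref{kdv} which satisfies
\begin{equation}\label{boot}
\|u(t)\|_B+t^{\frac13}\|u(t)\|_{L^\infty}\le\delta,\qquad 0\le t\le1,
\end{equation}
where $\delta\le\frac1{24}$ is a small universal constant, fixed in Section~\ref{s:energy}. For $\theta\in\{\frac12,1\}$ we consider the linear equation
\begin{equation}\label{z-eq}
z_t+z_{xxx}=6\theta(uz)_x
\end{equation}
and its adjoint
\begin{equation}\label{w-eq}
w_t+w_{xxx}=6\theta uw_x .
\end{equation}
For $\theta=1$, \eqref{z-eq} is the linearized KdV equation. Solutions are always taken in $C^1([0,1];H^\infty)$. The coefficient $u$ is smooth with bounded derivatives, so the standard energy method solves \eqref{w-eq} in this class, forward and backward, from $H^\infty$ data at any time.

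\medskip

\textbf{I. $H^1$ bounds for the adjoint equation.}

\begin{proposition}\label{p:energy}
Assume \eqref{boot}. Then every solution of \eqref{w-eq} satisfies
\[
\|w(t)\|_{H^1}\lesssim\|w(s)\|_{H^1},\qquad s,t\in[0,1].
\]
\end{proposition}

\textbf{II. Besov bounds for the linearized equation.} From step I we will deduce the following.

\begin{proposition}\label{p:lin}
Assume \eqref{boot}. Then every solution of \eqref{z-eq} satisfies
\[
\|z(1)\|_B\lesssim\|z(0)\|_B .
\]
\end{proposition}

\textbf{III. Bounds for $u$ and $L^{\NL}u$.} Since $6uu_x=3(u\cdot u)_x$, the function $u$ solves \eqref{z-eq} with $\theta=\frac12$. Differentiating \eqref{scaling} at $\sigma=1$, we see that
\[
z:=2u+xu_x+3tu_t=u+\partial_xL^{\NL}u
\]
solves \eqref{z-eq} with $\theta=1$, and $z(0)=u_0+(xu_0)_x$. If $u_0$ satisfies \eqref{small}, then both solutions have size $O(\epsilon)$ in $B$ at $t=0$. Proposition~\ref{p:lin} therefore gives
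\begin{equation}\label{vf}
\|u(1)\|_B+\|\partial_xL^{\NL}u(1)\|_B\lesssim\epsilon .
\end{equation}

\medskip

\textbf{IV. A nonlinear Klainerman--Sobolev inequality.} This is a statement about functions of $x$ alone, and corresponds to $t=1$.

\begin{proposition}\label{p:KS}
Let $u\in\cS$ and $f:=xu-3u_{xx}+9u^2$. Suppose that
\begin{equation}\label{KS-hyp}
\|u\|_B+\|f_x\|_B+\|u\|_{L^\infty}^2\le\epsilon,\qquad \|u\|_{L^\infty}\le\tfrac1{24}.
\end{equation}
Then \eqref{decay} and \eqref{decay-e} hold with $t=1$. Moreover, $\|u\|_{H^2(J)}\le C_J\epsilon$ for each bounded interval $J$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose first that $u_0\in\cS$. The function
\[
N(T):=\sup_{0\le t\le T}\bigl(\|u(t)\|_B+t^{\frac13}\|u(t)\|_{L^\infty}\bigr)
\]
is continuous by \eqref{B-facts}, and $N(0)\le\epsilon$. Let $M\ge1$, and assume that
\begin{equation}\label{boot-M}
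N(T)\le M\epsilon,\qquad M^2\epsilon T^{\frac13}\le\delta .
\end{equation}
Fix $0<\tau\le T$ and let $\tilde u(t,x)=\tau^{\frac23}u(\tau t,\tau^{\frac13}x)$. Its data satisfy \eqref{small} with $\tilde\epsilon=\epsilon\tau^{\frac13}$, and
\[
\|\tilde u(t)\|_B+t^{\frac13}\|\tilde u(t)\|_{L^\infty}\le M\tilde\epsilon\le\delta,\qquad 0\le t\le1 .
\]
Thus \eqref{vf} holds for $\tilde u$ and $\tilde\epsilon$. Also $\|\tilde u(1)\|_{L^\infty}^2\le M^2\tilde\epsilon^2\le\tilde\epsilon$. Hence Proposition~\ref{p:KS} applies to $\tilde u(1)$, with a universal multiple of $\tilde\epsilon$ in place of $\epsilon$. Scaling back, we obtain \eqref{decay}, \eqref{decay-e} and $\|u(\tau)\|_B\lesssim\epsilon$ at time $\tau$, with constants independent of $M$. In particular $N(T)\le C_0\epsilon$ for a universal $C_0\ge1$.

Choose $M=2C_0$ and $c=(\delta/M^2)^3$. For $T\le c\epsilon^{-3}$ we have shown that $N(T)\le M\epsilon$ implies $N(T)\le\frac12M\epsilon$. By continuity, \eqref{boot-M} holds for $T=c\epsilon^{-3}$, and the theorem follows for Schwartz data.

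Now let $u_0$ be any data satisfying \eqref{small}. Take an even $\chi\in C_c^\infty$ equal to $1$ near $0$, and put $\chi_n(\xi)=\chi(\xi/n)-\chi(n\xi)$. Since $|\chi_n|+|\xi\chi_n'|\le C$ uniformly in $n$, multiplying $\hat u_0$ by $\chi_n$ increases the left side of \eqref{small} by at most a fixed factor. The function $\chi_n\hat u_0$ lies in $H^1$ and has compact support in $\R\setminus\{0\}$. Convolving it with a sufficiently narrow even mollifier, we obtain real Schwartz data $u_{0,n}$ which satisfy \eqref{small} with $C\epsilon$ in place of $\epsilon$. By dominated convergence we can also arrange that $u_{0,n}\to u_0$ in $H^{-1}$.

After decreasing $c$, the corresponding solutions $u_n$ satisfy \eqref{decay} and \eqref{decay-e} uniformly in $n$. For fixed $0<t\le c\epsilon^{-3}$, the sequence $u_n(t)$ converges to $u(t)$ in $H^{-1}$, and is bounded in $H^2_{\mathrm{loc}}$ by the last assertion of Proposition~\ref{p:KS}. It therefore converges in $C^1_{\mathrm{loc}}$, and the bounds pass to the limit.
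\end{proof}

\section{Energy estimates}\label{s:energy}

Here we prove Proposition~\ref{p:energy}, using the energy
\[
E(w):=\int w_x^2+w^2+2\theta uw^2\,dx .
\]
For $\theta=1$ and $w=u$ this is the sum of the first two classical energies of KdV. For $\theta=\frac12$ it is the quadratic form of the shifted Lax operator $-\partial_x^2+u+1$.

Since $H^1$ is an algebra, \eqref{B-facts} and \eqref{boot} give
\[
\Bigl|\int uw^2\,dx\Bigr|\le\|u\|_{H^{-1}}\|w^2\|_{H^1}\lesssim\delta\|w\|_{H^1}^2 .
\]
We fix $\delta$ so small that $E(w)\approx\|w\|_{H^1}^2$ on $[0,1]$.

Write $a=\theta u$, so that $a_t+a_{xxx}=3\theta(u^2)_x$ and $w_t+w_{xxx}=6aw_x$. Integration by parts gives
\begin{align*}
\frac{d}{dt}\int w^2\,dx&=12\int aww_x\,dx,\\
\frac{d}{dt}\int w_x^2\,dx&=-12\int aw_xw_{xx}\,dx,\\
\frac{d}{dt}\int aw^2\,dx&=\int a\bigl((w^2)_{xxx}-2ww_{xxx}\bigr)\,dx+\int(12a^2-6\theta u^2)ww_x\,dx .
\end{align*}
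As $(w^2)_{xxx}-2ww_{xxx}=6w_xw_{xx}$, the terms containing $w_{xx}$ cancel in $E$, and
\begin{equation}\label{identity}
\frac{d}{dt}E(w)=12\theta\int\bigl(u+(2\theta-1)u^2\bigr)ww_x\,dx .
\end{equation}
No derivative of $u$ remains. By \eqref{boot},
\[
\Bigl|\frac{d}{dt}E(w)\Bigr|\lesssim\bigl(t^{-\frac13}+t^{-\frac23}\bigr)E(w).
\]
The coefficient is integrable on $[0,1]$, so Gronwall's inequality proves the proposition in both directions of time. \qed

\section{Bounds for the linearized equation}\label{s:lin}

We now prove Proposition~\ref{p:lin}. Equations \eqref{z-eq} and \eqref{w-eq} are related in two ways. If $z$ and $w$ are solutions, then $\int zw\,dx$ is constant in time, and $w_x$ is a solution of \eqref{z-eq}.

Given $\phi\in H^\infty$ and $s,t\in[0,1]$, solve \eqref{w-eq} with $w(t)=\phi$. By Proposition~\ref{p:energy},
\[
\Bigl|\int z(t)\phi\,dx\Bigr|=\Bigl|\int z(s)w(s)\,dx\Bigr|\lesssim\|z(s)\|_{H^{-1}}\|\phi\|_{H^1}.
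\]
Thus every solution of \eqref{z-eq} satisfies
\begin{equation}\label{H-1}
\|z(t)\|_{H^{-1}}\lesssim\|z(s)\|_{H^{-1}},\qquad s,t\in[0,1].
\end{equation}

Next fix $\mu>0$, let $w$ solve \eqref{w-eq} with $w(1)=P_\mu z(1)$, and put $A=\|P_\mu z(1)\|_{L^2}$. Applying Proposition~\ref{p:energy} to $w$ and \eqref{H-1} to $w_x$, we get
\[
\|w(0)\|_{H^1}\lesssim(1+\mu)A,\qquad\|w_x(0)\|_{H^{-1}}\lesssim\frac{\mu}{1+\mu}A .
\]
With $\rho(\lambda):=\lambda^{-\frac12}(1+\lambda)$, these two bounds yield
\[
\lambda^{\frac12}\|P_\lambda w(0)\|_{L^2}\lesssim\mu^{\frac12}A\,
\min\Bigl\{\frac{\rho(\mu)}{\rho(\lambda)},\frac{\rho(\lambda)}{\rho(\mu)}\Bigr\}.
\]
Since $\rho(2^j)\approx2^{|j|/2}$, the sum of the minimum over $\lambda\in2^\Z$ is bounded uniformly in $\mu$. Consequently
\begin{align*}
A^2=\int z(1)w(1)\,dx&=\int z(0)w(0)\,dx\\
&\le\|z(0)\|_B\sum_\lambda\lambda^{\frac12}\|P_\lambda w(0)\|_{L^2}
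\lesssim\mu^{\frac12}A\,\|z(0)\|_B .
\end{align*}
Hence $\mu^{-\frac12}\|P_\mu z(1)\|_{L^2}\lesssim\|z(0)\|_B$ for all $\mu$, as claimed. \qed

\section{Klainerman--Sobolev estimates}\label{s:KS}

It remains to prove Proposition~\ref{p:KS}. For $k\ge1$ set
\[
R_k:=(k^2-\partial_x^2)^{-1},\qquad J_k:=[-3k^2,3k^2].
\]
The operator $R_k$ is convolution with $e^{-k|x|}/(2k)$, and $\partial_x^2R_k=k^2R_k-1$. Therefore
\begin{equation}\label{R-infty}
k^2\|R_kh\|_{L^\infty}+k\|\partial_xR_kh\|_{L^\infty}+\|\partial_x^2R_kh\|_{L^\infty}\lesssim\|h\|_{L^\infty}.
\end{equation}
Decomposing dyadically, and using \eqref{B-facts} and $\sum_\lambda\lambda/(k^2+\lambda^2)\lesssim k^{-1}$, we also have
\begin{equation}\label{R-B}
\|R_kg\|_{L^\infty}\lesssim k^{-1}\|g\|_B,\qquad
k\|R_kg\|_{L^2}+\|\partial_xR_kg\|_{L^2}\lesssim k^{-\frac12}\|g\|_B .
\end{equation}

\medskip

\textbf{A. Averages of $f$.} Let $F:=k^2R_kf$. We claim that
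\begin{equation}\label{F}
\|f-F\|_{L^2}\lesssim\epsilon k^{-\frac12},\qquad
\|F_x\|_{L^2}\lesssim\epsilon k^{\frac12},\qquad
\|F\|_{L^\infty(J_k)}\lesssim\epsilon\ln(2k).
\end{equation}
The first two bounds follow from \eqref{R-B}, since $f-F=-\partial_xR_kf_x$ and $F_x=k^2R_kf_x$.

For the third, we compare $F$ with the average of $f$ against the Gaussian $\gamma(x)=(4\pi)^{-\frac12}e^{-x^2/4}$. By \eqref{KS-hyp} and \eqref{B-facts}, this average is
\[
\int\gamma f\,dx=\int(x\gamma-3\gamma'')u\,dx+9\int\gamma u^2\,dx=O(\epsilon).
\]
On the other hand,
\[
F(x)-\int\gamma f\,dy=\frac1{\sqrt{2\pi}}\int\Bigl(\frac{k^2e^{ix\xi}}{k^2+\xi^2}-e^{-\xi^2}\Bigr)\hat f(\xi)\,d\xi .
\]
For $x\in J_k$ the bracket is $O(\min\{k^2|\xi|,1,k^2\xi^{-2}\})$. By \eqref{B-facts} applied to $f_x$, the integral of $|\hat f|$ over each dyadic annulus is $O(\epsilon)$. The right side is therefore bounded by a constant times
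\[
\epsilon\sum_\lambda\min\{k^2\lambda,1,k^2\lambda^{-2}\}\lesssim\epsilon\ln(2k),
\]
which proves \eqref{F}.

\medskip

\textbf{B. A resolvent identity.} By the definition of $f$,
\[
3(k^2-\partial_x^2)u=f+(3k^2-x)u-9u^2 .
\]
Apply $R_k$, and use $R_k(xu)=xR_ku+2\partial_xR_k^2u$. Then differentiate in $x$, with $k$ fixed. We obtain
\begin{align*}
3u&=(3k^2-x)R_ku+k^{-2}F-2\partial_xR_k^2u-9R_k(u^2),\\
3u_x&=(3k^2-x)\partial_xR_ku+R_kf_x-R_ku-2\partial_x^2R_k^2u-9\partial_xR_k(u^2).
\end{align*}
By \eqref{R-B} and \eqref{KS-hyp}, the functions $R_ku$ and $R_kf_x$ are $O(\epsilon k^{-1})$, and $u^2\le\epsilon$. So \eqref{R-infty} and \eqref{F} give, for $x\in J_k$,
\begin{equation}\label{key}
\begin{aligned}
3u&=(3k^2-x)R_ku+O\bigl(\epsilon k^{-2}\ln(2k)\bigr),\\
3u_x&=(3k^2-x)\partial_xR_ku+O(\epsilon k^{-1}).
\end{aligned}
\end{equation}

\medskip

\textbf{C. The elliptic region $x\ge3$.} Choose $k$ so that $3k^2=x$. The first terms on the right of \eqref{key} vanish, leaving
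\[
|u(x)|\lesssim\epsilon x^{-1}\ln x,\qquad|u_x(x)|\lesssim\epsilon x^{-\frac12}.
\]
This gives both \eqref{decay} and \eqref{decay-e} for $x\ge3$.

\medskip

\textbf{D. Local $L^2$ bounds and the self-similar region $|x|\le3$.} Take $L^2(J_k)$ norms in \eqref{key} and use \eqref{R-B}. This gives the first two of the bounds
\begin{equation}\label{L2}
\|u\|_{L^2(J_k)}\lesssim\epsilon k^{\frac12},\qquad
\|u_x\|_{L^2(J_k)}\lesssim\epsilon k^{\frac32},\qquad
\|u_{xx}\|_{L^2(J_k)}\lesssim\epsilon k^{\frac52}.
\end{equation}
The third follows from the first, the equation $3u_{xx}=xu+9u^2-f$, and \eqref{F}. This proves the last assertion of the proposition. With $k=1$, Sobolev embedding gives $|u|+|u_x|\lesssim\epsilon$ on $[-3,3]$, which is all that is needed there.

\medskip

\textbf{E. The hyperbolic region $x\le-3$.} On the interval $I=[-3k^2,-k^2]$ consider, as in \cite[Section 7]{IKT}, the energy density
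\[
e:=3u_x^2-xu^2-6u^3+2Fu .
\]
On $I$ we have $|x|\ge k^2\geq 1$, so $6|u|^3\le\frac14|x|u^2$ by \eqref{KS-hyp}. Also $2|Fu|\le\frac14|x|u^2+4F^2/|x|$, and $F^2/|x|\lesssim\epsilon^2$ by \eqref{F}. Hence
\begin{equation}\label{coercive}
\bigl|e-(3u_x^2+|x|u^2)\bigr|\le\tfrac12|x|u^2+C\epsilon^2\qquad\text{on }I .
\end{equation}
Together with \eqref{L2}, this shows that the mean of $|e|$ over $I$ is $O(\epsilon^2k)$. Next, the equation for $u$ gives
\[
e_x=2(F-f)u_x+2F_xu-u^2 .
\]
By \eqref{F}, \eqref{L2} and the Cauchy--Schwarz inequality,
\[
\int_I|e_x|\,dx\lesssim\epsilon k^{-\frac12}\cdot\epsilon k^{\frac32}+\epsilon k^{\frac12}\cdot\epsilon k^{\frac12}+\epsilon^2k\lesssim\epsilon^2k .
\]
Thus $\sup_I|e|\lesssim\epsilon^2k$, and \eqref{coercive} yields $u_x^2+|x|u^2\lesssim\epsilon^2k$ on $I$. Given $x\le-3$, we take $k=|x|^{\frac12}$ and find
\[
|u(x)|\lesssim\epsilon|x|^{-\frac14},\qquad|u_x(x)|\lesssim\epsilon|x|^{\frac14}.
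\]
This completes the proof of Proposition~\ref{p:KS}, and with it that of Theorem~\ref{t:main}. \qed

\end{document}
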